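\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\RP}{\textsf{RP}}
\newcommand{\BPP}{\textsf{BPP}}
\newcommand{\AND}{\textsf{AND}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\corr}{corr}

\title{Hardness of Learning Noisy ANDs\\ with any Non-negligible Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

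\begin{document}
\maketitle

\begin{abstract}
Boosting needs only an inverse polynomial advantage over random guessing. The known \NP-hardness results for weakly learning a noisy \AND{} exclude only a constant advantage, whether the hypothesis is an \AND{} (Feldman, 2006), a halfspace (Feldman et al., 2009) or a function of constantly many halfspaces (Ghoshal and Saket, 2019). We exclude every inverse polynomial advantage, and far smaller ones. Let $L=n^{1/(\log\log n)^c}$ for a suitable constant $c$. Given a sampler for a distribution on $\{0,1\}^n\times\{0,1\}$, it is \NP-hard to tell the following cases apart.
\begin{itemize}
\item \textnormal{YES Case.} Some \AND{} has accuracy at least $1-1/L$.
\item \textnormal{NO Case.} Every function of $L$ halfspaces has accuracy at most $1/2+2^{-L}$.
\end{itemize}
It follows that a sample labeled without noise by a DNF with $\mathrm{poly}(\log\log n)$ terms is \NP-hard to fit by a majority of $n^C$ halfspaces, for every constant $C$. Under the Sliding Scale Conjecture one can take $L=n^{\Omega(1)}$, and the hardness for $t$-term DNFs extends to $n^{\Omega(t)}$ halfspaces, which matches Valiant's algorithm up to the constant in the exponent.

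The reduction turns the gap of a PCP into an advantage that is exponentially small in a power of that gap. Its analysis is short, and needs no critical index, invariance principle or smooth Label Cover.
\end{abstract}

\newpage

\section{Introduction}

An \AND{} of boolean literals is the simplest concept in Valiant's PAC model~\cite{Val84}, and is easy to learn from correctly labeled examples. Suppose instead that the best \AND{} is only $99\%$ accurate, as in the agnostic model of Kearns, Schapire and Sellie~\cite{KSS94}. Then no polynomial time algorithm is known to do noticeably better than a coin toss. We call this the problem of learning a \emph{noisy} \AND, and say that a hypothesis has \emph{advantage} $\nu$ if its accuracy is $1/2+\nu$.

Hardness results for this problem under worst case assumptions restrict the hypothesis, and Applebaum, Barak and Xiao~\cite{ABX08} gave evidence that such restrictions are difficult to remove. Feldman~\cite{Fel06} and Feldman, Gopalan, Khot and Ponnuswami~\cite{FGKP09} proved that finding an \AND{} with constant advantage is \NP-hard. Feldman, Guruswami, Raghavendra and Wu~\cite{FGRW12} allowed the hypothesis to be a \emph{halfspace}, that is, the indicator of a set $\{x:\langle w,x\rangle+\theta\ge0\}$. Ghoshal and Saket~\cite{GS19} allowed any function of constantly many halfspaces.

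In the last two results the noise rate and the advantage are constants, and the proofs rely on parameters of Label Cover that grow with their inverses. Even for \AND{} hypotheses, and under a stronger complexity assumption, the advantage excluded in~\cite{Fel06} is $2^{-O(\sqrt{\log n})}$. Weak learning in the sense of boosting~\cite{Sch90} asks for much less. Suppose that an algorithm always found a halfspace with advantage $n^{-100}$ at noise rate $1\%$. Smooth boosting~\cite{Gav03} would turn it into a learner whose error is within a constant factor of that of the best \AND, up to an arbitrarily small additive term. None of the theorems above forbids such an algorithm. This leaves the question:
\begin{equation}\label{eq:question}
\text{Can a noisy \AND{} be efficiently learnt using halfspaces, with advantage $1/\mathrm{poly}(n)$?}
\end{equation}
We show that it cannot, unless $\NP=\RP$.

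\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds with $L=n^{1/(\log\log n)^c}$. Given a sampler\footnote{That is, a description of polynomial size from which examples can be drawn in expected polynomial time. The reduction that produces this description is deterministic.} for a distribution $\mc D$ on $\{0,1\}^n\times\{0,1\}$, it is \NP-hard to tell the following cases apart.
\begin{itemize}
\item \textnormal{YES Case:} There is an \AND{} $\mc A$ with $\displaystyle\Pr_{(x,a)\sim\mc D}[\mc A(x)=a]\ge 1-1/L$.
\item \textnormal{NO Case:} Every boolean function $f$ of at most $L$ halfspaces, with arbitrary real weights, has
\[
\Pr_{(x,a)\sim\mc D}[f(x)=a]\le \frac12+2^{-L}.
\]
\end{itemize}
If the Sliding Scale Conjecture~\cite{BGLR93} is true, this holds with $L=n^{\gamma}$ for a constant $\gamma>0$.
\end{theorem}

The advantage $2^{-L}$ is smaller than every inverse quasi-polynomial. The other two parameters have also moved from constant to almost polynomial, and neither can go beyond polynomial in a meaningful way. A function of $n$ halfspaces is an arbitrary boolean function, and polynomial time learners exist once the noise rate falls to $n^{-1/3-\eps}$~\cite{ABS10}.

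The proof shows that in the NO case the positive and the negative examples have almost the same characteristic function at every frequency. The same instances therefore defeat several other kinds of hypotheses, including some of superpolynomial size.

\begin{corollary}\label{cor:other}
Theorem~\ref{thm:main} remains true with the following added to the NO case.
\begin{itemize}
\item[(a)] Every decision tree with at most $2^L$ leaves has advantage at most $2^{-L}$.
\item[(b)] Let $f(x)=\sum_jc_j\psi_j(\langle w_j,x\rangle+\theta_j)$ be a network of any width, with monotone activations $\psi_j$ and $\sum_j|c_j|\max_x|\psi_j(\langle w_j,x\rangle+\theta_j)|\le 2^L$. Then its hinge loss $\E[\max\{0,1-(2a-1)f(x)\}]$ is at least $1-2^{-L}$.
\end{itemize}
\end{corollary}

The zero network has hinge loss $1$. In the YES case $2\mc A-1$, which is a single ReLU plus a constant, has hinge loss at most $2/L$.

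A negligible advantage also has consequences without noise. A \emph{threshold of halfspaces of weight $S$} is the indicator of $\sum_jc_jh_j(x)+\theta\ge0$, where the $h_j$ are arbitrary halfspaces and $c_j,\theta$ are integers with $\sum_j|c_j|+|\theta|\le S$. This class contains the majorities, unions and intersections of $S/2$ halfspaces, and so all DNFs and CNFs with $S/2$ terms or clauses.

\begin{theorem}\label{thm:dnf}
There is a constant $c'$ such that for every constant $C$ the following is \NP-hard under randomized reductions. Given a list of labeled points of $\{0,1\}^n$, tell apart:
\begin{itemize}
\item \textnormal{YES Case:} Some DNF with at most $(\log\log n)^{c'}$ terms is consistent with the list.
\item \textnormal{NO Case:} No threshold of halfspaces of weight $n^C$ is consistent with the list.
\end{itemize}
If the Sliding Scale Conjecture is true, then for every large enough constant $t$ this holds with $t$ terms and $C=\Omega(t)$.
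\end{theorem}

Valiant's algorithm~\cite{Val84,PV88} fits a $t$-term DNF by a CNF with $n^{O(t)}$ clauses, so the conditional bound is tight up to the constant in the exponent. The same algorithm shows that for $2$-term DNFs an inverse polynomial advantage is attainable. For that class our construction gives a brief proof of the hardness shown in~\cite{GS19}, with both constants made polylogarithmic.

\begin{theorem}\label{thm:two}
For every constant $C$, given a sampler for a distribution on $\{0,1\}^n\times\{0,1\}$, it is \NP-hard to tell whether some $2$-term DNF has accuracy $1$, or every function of $(\log n)^C$ halfspaces has advantage at most $(\log n)^{-C}$.
\end{theorem}

Like the earlier \NP-hardness results, ours restrict the hypothesis. We do not treat polynomial thresholds of degree two or more. In Theorem~\ref{thm:dnf} the size of the hypothesis is a polynomial in $n$ alone, and may not grow with the accuracy demanded.

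\subsection{Other Related Work}

Pitt and Valiant~\cite{PV88} proved that $t$-term DNFs are \NP-hard to learn properly. Khot and Saket~\cite{KS08} excluded a constant advantage for learning $2$-term DNFs by DNFs with constantly many terms, and for learning noisy \AND s by CNFs of bounded width. Constant advantage for learning a noisy halfspace by a halfspace was excluded in~\cite{GR09,FGKP09}. For hypotheses of arbitrary polynomial size, Alekhnovich et al.~\cite{ABFKP08} showed that DNFs are \NP-hard to learn by unions of halfspaces. Their targets have $n^{\Omega(1)}$ terms, against $\mathrm{poly}(\log\log n)$ in Theorem~\ref{thm:dnf}, though they let the hypothesis grow with the accuracy. Koch, Strassle and Tan~\cite{KST23} gave superpolynomial bounds for learning juntas by DNFs under the randomized Exponential Time Hypothesis.

Average case and cryptographic assumptions give hardness for all hypotheses. This is known for DNFs with superlogarithmically many terms~\cite{DSS16}, with any unbounded number of terms~\cite{DV21}, and for juntas and decision trees~\cite{Var26}. These results make it hard to approach the error of the best \AND, but the instances they yield have optimal error close to $1/2$.

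On the algorithmic side, \AND s are agnostically learnable in time $2^{\tilde O(\sqrt n)}$ by Kalai et al.~\cite{KKMS08}, and in time $2^{\tilde O(n^{1/3})}$ by Diakonikolas, Kane and Ren~\cite{DKR25}. Awasthi, Blum and Sheffet~\cite{ABS10} come within a factor $n^{1/3+\eps}$ of the optimal error in polynomial time.

\subsection{Overview of the Reduction}

Following Dinur and Safra~\cite{DS04}, we view a PCP as an instance of Red-Blue Set Cover~\cite{CDKM00}. There is a universe of \emph{labels}, together with blue subsets and weighted red subsets. The \emph{coverage} of a set of labels is the fraction of blue sets it meets, and its \emph{cost} is the total weight of the red sets it meets. In the YES case some set has coverage $1$ and cost at most $1$. In the NO case every set of moderate cost has coverage at most a small $\delta$.

Here is an elementary test with one coordinate per label. A positive example consists of \emph{noise}: the union of a few random red sets. A negative example also contains a \emph{signal}: one random blue set. Consider the \AND{} which requires the coordinates in a set $W$ to be zero. If $W$ is costly then the noise makes it reject almost everything. If $W$ is cheap then, in the NO case, it seldom sees the signal. This test has two defects.

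The first is that a halfspace can add up many small contributions, and so detect the signal beneath the noise. We repair this with a device of Ghoshal and Saket~\cite{GS19}. Each label gets $Q$ coordinates. The noise fills them with random bits, while the signal turns on just one. We take $Q$ polynomially larger than an entire blue set, so that the noise on a single label can outweigh the whole signal. In~\cite{FGRW12,GS19} the noise and the signal live on one hyperedge of a smooth Label Cover instance. Here they are drawn independently of each other over the whole instance, which lets us start from an arbitrary PCP with many queries.

The second defect is more serious. An \AND{} of coverage $\delta$ has advantage about $\delta$, and $\delta$ is at least $1/\mathrm{poly}(n)$ for any PCP. We therefore let both kinds of examples contain a random number of blue sets, at a random rate $\rho\le k^4$. The rate is at least $k$ for negative examples and is nearly always $0$ for positive ones, yet the two laws of $\rho$ share their first $k$ moments. A set of coverage $\delta$ misses the signal with probability about $e^{-\delta\rho}$. When $\delta=1$ this separates the two laws. When $\delta\le k^{-4}$ it is within $1/k!$ of a polynomial of degree $k$ in $\rho$, and so it does not.

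The two laws come from a variant of the dual polynomial for \textsf{OR}~\cite{Spa08}. A constant number of moments was matched in~\cite{FGRW12}. The principle that many matching moments make sparsely sampled distributions very close is familiar from distribution testing~\cite{RRSS09,WY16}.

\subsection{Sketch of Analysis}

We do not analyze halfspaces directly. As in the work of Gopalan, Kane and Meka~\cite{GKM15} on pseudorandom generators, we expand them into \emph{phases} $x\mapsto e^{i\langle\varphi,x\rangle}$. A function of $\ell$ halfspaces is a combination of phases with coefficients of total size $n^{O(\ell)}$. This loss would be fatal to an argument that gives constant or inverse polynomial soundness. We can afford it because we bound the advantage of every phase by $2^{-k}$.

A phase behaves much like an \AND. Call a label \emph{sensitive} if the phase is noticeably nontrivial on its coordinates, and let $W$ be the set of sensitive labels. If $W$ is costly, the noise reaches it except with probability $e^{-k}$, and then the $Q$ random bits of one sensitive label randomize the phase. If $W$ is cheap, it has small coverage. The mean of the phase is then a polynomial in $\rho$ with rapidly decaying coefficients, and the matching moments cancel its first $k$ terms.

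\subsection{Organization}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:red} describes the reduction and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:other} from its guarantees. Completeness is in Section~\ref{sec:comp}. Soundness is in Section~\ref{sec:sound}, and rests on two lemmas proved in Sections~\ref{sec:costly} and~\ref{sec:cheap}. Section~\ref{sec:dnf} proves Theorems~\ref{thm:dnf} and~\ref{thm:two}. The appendices prove two lemmas from Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $\pos(s)$ for the indicator of $s\ge0$, and $x\vee y$ for the coordinatewise \textsf{OR}. In all our distributions $\mc D$ the value $a$ of an example $(x,a)$ is a uniform bit, and $\mc D_a$ denotes the law of $x$ given $a$. For $f:\{0,1\}^n\to\mathbb C$ put
\[
\corr_{\mc D}(f)=\E_{(x,a)\sim\mc D}[(2a-1)f(x)]=\tfrac12\Big(\E_{\mc D_1}f-\E_{\mc D_0}f\Big).
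\]
If $f$ takes values in $\{0,1\}$, this is its advantage. The next lemma is used only for Theorem~\ref{thm:two}.

\begin{lemma}[Littlewood--Offord--Erd\H os~\cite{Erd45}]\label{lem:LO}
Let $\xi_1,\dots,\xi_r$ be independent uniform bits and let $|c_i|\ge M>0$ for all $i$. Then $\sum_ic_i\xi_i$ lies in any given half-open interval of length $M$ with probability at most $r^{-1/2}$.
\end{lemma}

\subsection{Phases}

Let $\T$ be the complex unit circle. For $z\in\T^n$, the \emph{phase} with parameter $z$ is the function $x\mapsto z^x:=\prod_iz_i^{x_i}$ on $\{0,1\}^n$. The \emph{phase norm} $\|f\|$ is the infimum of $\sum_j|c_j|$ over all finite expansions $f(x)=\sum_jc_j(z^{(j)})^x$. A product of phases is a phase, so $\|f+g\|\le\|f\|+\|g\|$ and $\|fg\|\le\|f\|\,\|g\|$. The following estimates are standard, and we prove them in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
For all large enough $n$:
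\begin{itemize}
\item[(a)] An \AND{} has phase norm at most $1$.
\item[(b)] A halfspace has phase norm at most $n^2/2$, and a boolean function of $\ell$ halfspaces has phase norm at most $n^{2\ell}$.
\item[(c)] If $\psi$ is monotone, then $f(x)=\psi(\langle w,x\rangle+\theta)$ has phase norm at most $2n^2\max_x|f(x)|$.
\end{itemize}
\end{lemma}

\subsection{Matching Moments}

The two laws for the rate of the signal are constructed in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
For every integer $k\ge8$ there are distributions $\mu_0,\mu_1$ on $\{0,1,\dots,k^4\}$, with rational probabilities computable in time $\mathrm{poly}(k)$, such that:
\begin{itemize}
\item[(a)] $\mu_0$ is supported on integers that are at least $k$, and $\mu_1(0)\ge1-7/k$.
\item[(b)] $\E_{\rho\sim\mu_0}[\rho^j]=\E_{\rho\sim\mu_1}[\rho^j]$ for $0\le j\le k$.
\end{itemize}
\end{lemma}

\subsection{Constraint Satisfaction with Low Soundness}

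\begin{definition}
A \emph{$q$-CSP} $\mc L$ has a set $U$ of variables, an alphabet $\Sigma$ and a set $V$ of constraints. A constraint $v\in V$ consists of $q$ distinct variables and an explicit list $A_v$ of the assignments to them that satisfy it. Different elements of $V$ may be copies of one constraint. The \emph{value} $\val(\mc L)$ is the largest fraction of constraints satisfied by an assignment $\sigma:U\to\Sigma$.
\end{definition}

\begin{theorem}[Dinur, Harsha and Kindler~\cite{DHK15}]\label{thm:dhk}
There are a constant $c_1$ and a polynomial time reduction that maps a 3SAT formula of size $N$ to a $q$-CSP $\mc L$ with $q=O(\log\log N)$, such that $\val(\mc L)=1$ if the formula is satisfiable, and $\val(\mc L)\le N^{-1/(\log\log N)^{c_1}}$ otherwise.
\end{theorem}

This is the main construction of~\cite[Section 5]{DHK15}, before their final step of sequential repetition. Its verifier uses $O(\log N)$ random bits and is \emph{projective}: in an accepted view, the first answer determines all the others. The first answer has $O(\log N)$ bits, so the lists $A_v$ can be written out in polynomial time. The Sliding Scale Conjecture implies the same statement with $q=O(1)$ and soundness $N^{-\Omega(1)}$.

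We associate a set system with $\mc L$, as in~\cite{DS04}. Its \emph{labels} are the pairs in $\Lambda=\{(v,\alpha):v\in V,\ \alpha\in A_v\}$. Its blue and red sets are
\[
B_v=\{(v,\alpha):\alpha\in A_v\},\qquad R_{u,b}=\{(v,\alpha)\in\Lambda: u\text{ occurs in }v,\ \alpha(u)=b\},
\]
for $v\in V$ and $(u,b)\in U\times\Sigma$. Let $p(u)$ be the number of constraints in which $u$ occurs, divided by $q|V|$. Thus $\sum_up(u)=1$. For $W\subseteq\Lambda$ define
\[
\cov(W)=\Pr_{v\in V}[B_v\cap W\ne\emptyset],\qquad \cost(W)=\sum_{(u,b):\,R_{u,b}\cap W\neq\emptyset}p(u).
\]

\begin{lemma}\label{lem:redblue}
Let $D\ge1$ and suppose that $\val(\mc L)\le D^{-(q+1)}$. Then every $W\subseteq\Lambda$ satisfies $\cov(W)\le(1+q\cost(W))/D$.
\end{lemma}

\begin{proof}
Let $T_u=\{b:R_{u,b}\cap W\ne\emptyset\}$, so that $\cost(W)=\sum_up(u)|T_u|$. The fraction of constraints that contain a variable with $|T_u|>D$ is at most $\sum_{u:|T_u|>D}q\,p(u)\le q\cost(W)/D$. Let $V'$ consist of the other constraints $v$ for which $B_v$ meets $W$.

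Assign each $u$ an independent uniform element of $T_u$, or any symbol if $T_u$ is empty. If $(v,\alpha)\in W$ then $\alpha(u)\in T_u$ for each variable $u$ of $v$. Hence each $v\in V'$ is satisfied with probability at least $D^{-q}$, and $|V'|/|V|\le D^q\val(\mc L)\le1/D$.
\end{proof}

\section{Hardness Reduction}\label{sec:red}

\begin{theorem}\label{thm:red}
Given a $q$-CSP $\mc L$ and an integer $k\ge8$, one can construct in time $\mathrm{poly}(|\mc L|,k)$ a sampler for a distribution $\mc D$ on $\{0,1\}^n\times\{0,1\}$ with the following properties.
\begin{itemize}
\item {\bf Completeness:} If $\val(\mc L)=1$, there is an \AND{} $\mc A$ with
\[
\Pr_{\mc D_0}[\mc A=0]=1\qquad\text{and}\qquad\Pr_{\mc D_1}[\mc A=1]\ge1-8/k.
\]
\item {\bf Soundness:} If $\val(\mc L)\le(8qk^6)^{-(q+1)}$, then
\begin{equation}\label{eq:sound}
\Big|\E_{x\sim\mc D_1}z^x-\E_{x\sim\mc D_0}z^x\Big|\le2^{-k}\qquad\text{for every }z\in\T^n.
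\end{equation}
In particular, $|\corr_{\mc D}(f)|\le2^{-k}\|f\|$ for every function $f$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:other}]
Take $\mc L$ from Theorem~\ref{thm:dhk}, with $N$ large, and set
\begin{equation}\label{eq:k}
k=\big\lceil N^{1/(\log\log N)^{c_1+2}}\big\rceil .
\end{equation}
Then $(q+1)\log(8qk^6)=O(\log N/(\log\log N)^{c_1+1})$, so the soundness guarantee applies when the formula is unsatisfiable. After adding coordinates that are always zero, we have $N\le n\le N^{O(1)}$. With $c=c_1+3$ we get $\log L=o(\log k)$. Hence $k\ge L^3$, and also $L\ge2\log_2n$. Under the Sliding Scale Conjecture we may take $k=N^{\Omega(1)}$, and both inequalities hold with $L=n^\gamma$ for a small constant $\gamma>0$.

In the YES case $\mc A$ has error at most $4/k\le1/L$. In the NO case every $f$ with $\|f\|\le2^{L^2}$ has $|\corr_{\mc D}(f)|\le2^{L^2-L^3}\le2^{-L}$. By Lemma~\ref{lem:norm} this covers functions of $L$ halfspaces, whose norm is at most $n^{2L}$. It covers decision trees with $2^L$ leaves, which are sums of at most $2^L$ \AND s. It also covers the networks of Corollary~\ref{cor:other}, whose norm is at most $2n^22^L$ and whose hinge loss is at least $1-\corr_{\mc D}(f)$.
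\end{proof}

To answer~\eqref{eq:question}, run a supposed learner on examples from $\mc D$, and estimate the accuracy of its hypothesis on polynomially many fresh examples. This separates the two cases. It puts \NP{} inside \BPP, which implies $\NP=\RP$.

We now construct $\mc D$. Repeating every constraint $k^4$ times does not change the value, so we assume $|V|\ge k^4$. Let $m=\max\{1,\max_v|A_v|\}$, and set
\begin{equation}\label{eq:param}
\tau=\frac1{2k^4m},\qquad Q=48k^9m^2,\qquad\text{so that}\quad Q\tau^2=12k.
\end{equation}

{\it Coordinate Set}: Each label $\lambda\in\Lambda$ has $Q$ coordinates $(\lambda,r)$, $r\in[Q]$. Thus $n=Q|\Lambda|$.

{\it Distribution of examples}: See Figure~\ref{fig:dist}. Every random choice in it has an explicit rational probability, so it can be carried out in expected polynomial time.

\begin{figure}[ht]
\begin{mdframed}
\begin{enumerate}
\item Choose a uniform bit $a$, and a rate $\rho\sim\mu_a$ as in Lemma~\ref{lem:moments}.
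\item \emph{Select} each constraint $v\in V$ independently with probability $\rho/|V|$.
\item If $a=0$ and nothing was selected, select the first constraint of $V$.
\item {\bf Signal.} Start from $y=0$. For each selected $v$ and each $\lambda\in B_v$, choose an independent uniform $r\in[Q]$ and set $y_{\lambda,r}=1$.
\item {\bf Noise.} \emph{Activate} each pair $(u,b)\in U\times\Sigma$ independently with probability $p(u)/k$. A label is \emph{flooded} if it lies in $R_{u,b}$ for some active pair. Let the $\xi_{\lambda,r}$ be independent uniform bits for flooded $\lambda$, and let $\xi_{\lambda,r}=0$ for the other labels.
\item Output the example $(y\vee\xi,\ a)$.
\end{enumerate}
\end{mdframed}
\caption{Distribution $\mc D$}
\label{fig:dist}
\end{figure}

We will use two features of the construction. The noise is independent of $(a,\rho,y)$. The signal sets at most one coordinate of each label.

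\section{Completeness}\label{sec:comp}

Let $\sigma$ satisfy every constraint, and let $\sigma_v\in A_v$ be its restriction to the variables of $v$. Put $W^*=\{(v,\sigma_v):v\in V\}$ and
\[
\mc A(x)=\bigwedge_{\lambda\in W^*}\ \bigwedge_{r\in[Q]}\neg x_{\lambda,r}.
\]
If $a=0$ then some constraint $v$ is selected. The signal sets a coordinate of $(v,\sigma_v)$, so $\mc A(x)=0$.

If $a=1$ then $\rho=0$, and hence $y=0$, except with probability $7/k$. A label of $W^*$ can be flooded only if some pair $(u,\sigma(u))$ is active, which has probability at most $\sum_up(u)/k=1/k$. Outside these two events $\mc A(x)=1$.

\section{Soundness Analysis}\label{sec:sound}

Assume that $\val(\mc L)\le(8qk^6)^{-(q+1)}$, and fix $z\in\T^n$. Define the \emph{sensitivity} of a label, and the set of \emph{sensitive} labels, by
\[
\eps_\lambda=\frac1Q\sum_{r\in[Q]}|z_{\lambda,r}-1|,\qquad W=\{\lambda\in\Lambda:\eps_\lambda>\tau\}.
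\]
The next two lemmas hold for every instance $\mc L$.

\begin{lemma}\label{lem:costly}
If $\cost(W)\ge k^2$, then $|\E_{x\sim\mc D_a}z^x|\le2e^{-k}$ for both values of $a$.
\end{lemma}

\begin{lemma}\label{lem:cheap}
If $\cov(W)\le1/(4k^4)$, then $|\E_{x\sim\mc D_1}z^x-\E_{x\sim\mc D_0}z^x|\le3e^{-k}$.
\end{lemma}

The bound on $\val(\mc L)$ guarantees that one of them applies. Indeed, if $\cost(W)<k^2$, then Lemma~\ref{lem:redblue} with $D=8qk^6$ gives
\[
\cov(W)\le\frac{1+qk^2}{8qk^6}\le\frac1{4k^4}.
\]
So the left side of~\eqref{eq:sound} is at most $4e^{-k}$, which is at most $2^{-k}$ since $k\ge8$. Expanding $f$ into phases gives the bound on $\corr_{\mc D}(f)$. This proves Theorem~\ref{thm:red}, given the two lemmas.

\section{Phases of Large Cost}\label{sec:costly}

\begin{proof}[Proof of Lemma~\ref{lem:costly}]
Fix $a$ and the signal $y$. This does not affect the law of the noise. The probability that no label of $W$ is flooded is
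\begin{equation}\label{eq:miss}
\prod_{(u,b):\,R_{u,b}\cap W\ne\emptyset}\Big(1-\frac{p(u)}k\Big)\le e^{-\cost(W)/k}\le e^{-k}.
\end{equation}
Now fix any set of active pairs for which some $\lambda\in W$ is flooded, and fix the noise bits of all other labels. Let $I=\{r:y_{\lambda,r}=0\}$, which omits at most one element of $[Q]$. The coordinates $x_{\lambda,r}$ with $r\in I$ are independent uniform bits, and all other coordinates of $x$ are fixed. The conditional mean of $z^x$ therefore has absolute value $\prod_{r\in I}|1+z_{\lambda,r}|/2$.

For $\zeta\in\T$ we have $|1+\zeta|^2=4-|\zeta-1|^2$, so $|1+\zeta|/2\le\exp(-|\zeta-1|^2/8)$. By the Cauchy--Schwarz inequality and~\eqref{eq:param},
\[
\sum_{r\in I}|z_{\lambda,r}-1|^2\ \ge\ Q\eps_\lambda^2-4\ \ge\ 12k-4\ \ge\ 8k.
\]
So the conditional mean has absolute value at most $e^{-k}$. Adding~\eqref{eq:miss} and averaging over $y$ proves the lemma.
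\end{proof}

\section{Phases of Small Coverage}\label{sec:cheap}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
When $a=0$ we have $\rho\ge k$, so Step~3 of Figure~\ref{fig:dist} acts with probability at most $(1-k/|V|)^{|V|}\le e^{-k}$. Deleting that step changes $\E_{\mc D_0}z^x$ by at most $2e^{-k}$ and leaves $\mc D_1$ unchanged. We delete it, and show that the two means then differ by at most $e^{-k}$ for every fixed value of the noise $\xi$.

Let $\tilde z_i=1$ if $\xi_i=1$, and $\tilde z_i=z_i$ otherwise. Then $z^{y\vee\xi}=z^\xi\,\tilde z^{\,y}$, and the first factor is a constant of absolute value one. Define
\[
g_\lambda=\frac1Q\sum_{r\in[Q]}\tilde z_{\lambda,r},\qquad h_v=\prod_{\lambda\in B_v}g_\lambda,\qquad d_v=\frac{h_v-1}{|V|}.
\]
The sets $B_v$ are disjoint, and given $\rho$ the constraints are selected independently. Hence
\[
\E[\tilde z^{\,y}\mid\rho]=\prod_{v\in V}\Big(1-\frac\rho{|V|}+\frac\rho{|V|}h_v\Big)=\prod_{v\in V}(1+\rho\,d_v)=:G(\rho).
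\]
The polynomial $G$ is the same for both values of $a$.

We have $|g_\lambda|\le1$ and $|g_\lambda-1|\le\eps_\lambda$. So $|h_v-1|\le2$ for every $v$. If $B_v$ contains no sensitive label, then $|h_v-1|\le\sum_{\lambda\in B_v}\eps_\lambda\le m\tau$. Therefore
\[
\sum_{v\in V}|d_v|\le2\cov(W)+m\tau\le\frac1{2k^4}+\frac1{2k^4}=\frac1{k^4}.
\]
The coefficient $G_j$ of $\rho^j$ in $G$ is the $j$-th elementary symmetric polynomial in the $d_v$. It follows that
\[
|G_j|\le\frac1{j!}\Big(\sum_v|d_v|\Big)^j\le\frac{k^{-4j}}{j!}.
\]
The $j$-th moments of $\mu_0$ and $\mu_1$ agree for $j\le k$, and both lie in $[0,k^{4j}]$ for every $j$. Thus
\[
\Big|\E_{\rho\sim\mu_1}G(\rho)-\E_{\rho\sim\mu_0}G(\rho)\Big|\le\sum_{j>k}|G_j|\,k^{4j}\le\sum_{j>k}\frac1{j!}\le\frac1{k!}\le e^{-k}.\qedhere
\]
\end{proof}

\section{DNFs without Noise}\label{sec:dnf}

\subsection{Proof of Theorem~\ref{thm:dnf}}

We may assume $C\ge1$. Let $\mc D$ be the distribution from the proof of Theorem~\ref{thm:main}, and write $n_0$ for its dimension. Put $t=\lceil(\log\log N)^{c_1+3}\rceil$ and $n=tn_0$. Define $\mc D'$ by choosing a uniform bit $a$ and concatenating $t$ independent points $x^{(1)},\dots,x^{(t)}\sim\mc D_a$. The reduction outputs $P=\lceil n^{2C+3}\rceil$ independent examples from $\mc D'$.

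{\bf YES case.} The $t$-term DNF $\bigvee_{i}\mc A(x^{(i)})$ never errs when $a=0$, and errs with probability at most $(8/k)^t$ when $a=1$. By~\eqref{eq:k} we have $k^t\ge N^{\log\log N}$, while $8^t=N^{o(1)}$. So $P(8/k)^t=o(1)$, and the DNF is consistent with the whole list with probability $1-o(1)$. We may take $c'=c_1+4$.

{\bf NO case.} The mean of a phase under $\mc D'_a$ is a product of $t$ means of phases under $\mc D_a$, each of absolute value at most one. Changing $a$ in one factor at a time gives~\eqref{eq:sound} for $\mc D'$, with $t2^{-k}$ on the right. By Lemma~\ref{lem:norm}, every halfspace $h$ has $|\corr_{\mc D'}(h)|\le n^2t2^{-k}\le n^{-C}/8$.

By Hoeffding's inequality, the average of $(2a-1)h(x)$ over the list is within $n^{-C}/8$ of its mean, except with probability $2\exp(-n^3/128)$. There are only $2^{O(n^2\log n)}$ halfspaces on the cube (see Appendix~\ref{app:norm}). So with probability $1-o(1)$,
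\begin{equation}\label{eq:emp}
\Big|\operatorname*{avg}_{(x,a)}\,(2a-1)h(x)\Big|\le\frac{n^{-C}}4\qquad\text{for every halfspace $h$, including $h\equiv1$.}
\end{equation}
We finish with the discriminator argument of~\cite{HMPST93}. Suppose that $\pos(\sum_jc_jh_j+\theta)$ has weight $n^C$ and is consistent with the list. By integrality, $g=\sum_jc_jh_j+\theta+\frac12$ satisfies $(2a-1)g(x)\ge\frac12$ on every example. But~\eqref{eq:emp} bounds the average of $(2a-1)g(x)$ by $(n^C+\frac12)n^{-C}/4<\frac12$, a contradiction.

Under the Sliding Scale Conjecture, $k\ge n_0^{\gamma'}$ for an absolute constant $\gamma'>0$. For constant $t$, the requirement $P(8/k)^t=o(1)$ then holds whenever $2C+3<\gamma't$, and the rest of the proof is unchanged. \qed

With $t=1$ the same sampling gives a version of Theorem~\ref{thm:main} for explicit lists. For every $C$ it is \NP-hard, under randomized reductions, to tell whether some \AND{} agrees with a $1-1/L$ fraction of a list, or every halfspace agrees with at most a $1/2+n^{-C}$ fraction. The first case follows from Markov's inequality, and the second from~\eqref{eq:emp}.

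\subsection{Proof of Theorem~\ref{thm:two}}

A Label Cover instance is a bipartite multigraph $(U,V,E)$ with alphabets $\Sigma_U,\Sigma_V$ and a map $\pi_e:\Sigma_V\to\Sigma_U$ for each edge $e$. An assignment $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(v))=\sigma(u)$. Dinur and Steurer~\cite{DS14}, building on Moshkovitz and Raz~\cite{MR10}, proved the following for every constant $C_0$. For instances of size $N$ with alphabets of size at most $N$, it is \NP-hard to tell whether all edges can be satisfied, or at most a fraction $s=(\log N)^{-C_0}$ of them.

Take $C_0=2C+1$, $m=|\Sigma_V|$, $J=\lceil\log_2(1/s)\rceil$ and $Q=(7m\lceil1/s\rceil)^4$. The labels are now the triples $(\beta,v,\alpha)\in\{1,2\}\times V\times\Sigma_V$, and each has $Q$ coordinates. An example is drawn as follows.
\begin{enumerate}
\item Choose a uniform edge $e=(u,v)$ and a uniform coloring $\chi:\Sigma_U\to\{1,2\}$.
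\item Flood $(\beta,v',\alpha)$ if some edge $e'=(u,v')$ has $\chi(\pi_{e'}(\alpha))=\beta$. Let $\xi$ be uniform on the coordinates of flooded labels, and zero elsewhere.
\item Let $y$ set one uniform coordinate of each of the $2m$ labels $(\beta,v,\alpha)$ of the vertex $v$.
\item Output $(\xi,1)$ or $(y\vee\xi,0)$, with probability $1/2$ each.
\end{enumerate}

{\bf YES case.} Let $\sigma$ satisfy every edge. Let $\mc A_\beta$ be the \AND{} which requires all coordinates of the labels $(\beta,v',\sigma(v'))$, $v'\in V$, to be zero. For $\beta\ne\chi(\sigma(u))$ none of these labels is flooded, so $\mc A_\beta(\xi)=1$. The signal falsifies both terms. Hence $\mc A_1\vee\mc A_2$ is always correct.

{\bf NO case.} We claim that every halfspace $h(x)=\pos(\langle w,x\rangle+\theta)$ satisfies
\begin{equation}\label{eq:couple}
\Pr[h(\xi)\ne h(y\vee\xi)]\le(J+2)s.
\end{equation}
By a union bound, a function of $\ell=(\log n)^C$ halfspaces then has advantage at most $\ell(J+2)s$. Since $\log n=O(\log N)$, this is at most $(\log n)^{-C}$ for large $N$, which proves the theorem.

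For a label $\lambda$, let $M(\lambda)$ be the $\sqrt Q$-th largest of the numbers $|w_{\lambda,r}|$. For $v\in V$, let $\lambda_v=(\beta_v,v,\alpha_v)$ maximize $M$ among the labels of $v$, and write $M_v=M(\lambda_v)$. List the edges $e'=(u,v')$ at each $u$ in order of decreasing $M_{v'}$. Let $T_u$ consist of the first $J$ distinct symbols $\pi_{e'}(\alpha_{v'})$ in this list, or of all of them if there are fewer. We discard four events.

First, assign $\alpha_v$ to each $v$ and a uniform element of $T_u$ to each $u$. Every edge with $\pi_e(\alpha_v)\in T_u$ is satisfied with probability at least $1/J$. So the chosen edge $e$ has this property with probability at most $Js$. Assume that it does not.

Second, there are now $J$ edges $e_i=(u,v_i)$ before $e$ in the list, with distinct symbols $\pi_{e_i}(\alpha_{v_i})$. The events $\chi(\pi_{e_i}(\alpha_{v_i}))=\beta_{v_i}$ are independent and have probability $1/2$ each. So, except with probability $2^{-J}\le s$, some flooded label $\lambda^*$ has $M(\lambda^*)\ge M_v$.

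Third, except with probability $2m/\sqrt Q$, every coordinate set by $y$ has weight at most $M_v$ in absolute value. Then $|\langle w,y\vee\xi\rangle-\langle w,\xi\rangle|\le2mM_v$. If $M_v=0$, the value of $h$ does not change.

Fourth, if $M_v>0$, then $h$ can change only when $|\langle w,\xi\rangle+\theta|\le2mM_v$. This range is covered by $4m+1$ half-open intervals of length $M_v$. Lemma~\ref{lem:LO}, applied to the $\sqrt Q$ heaviest coordinates of $\lambda^*$ with the other bits fixed, bounds the probability by $(4m+1)Q^{-1/4}$.

The last two probabilities sum to at most $7mQ^{-1/4}\le s$, and~\eqref{eq:couple} follows. \qed

\appendix

\section{Bounds on the Phase Norm}\label{app:norm}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
(a) A literal equals $(1\pm(-1)^{x_i})/2$, so it has norm at most $1$. An \AND{} is a product of literals.

(b) Every halfspace on $\{0,1\}^n$ can be written as $\pos(\langle w,x\rangle+\theta)$ with integers $w_i,\theta$ of absolute value $2^{O(n\log n)}$~\cite{Mur71}. In particular there are $2^{O(n^2\log n)}$ halfspaces. Choose an integer $H=2^{O(n\log n)}$, $H\ge1$, with $|\langle w,x\rangle+\theta|\le H$ on the cube. Fourier expansion modulo $2H+1$ gives, for all integers $s$ with $|s|\le H$,
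\[
\pos(s)=\sum_{|j|\le H}c_j\,e^{2\pi ijs/(2H+1)},\qquad c_j=\frac1{2H+1}\sum_{r=0}^He^{-2\pi ijr/(2H+1)}.
\]
Here $|c_0|\le1$. For $j\ne0$, summing the geometric series yields
\[
|c_j|\le\frac1{(2H+1)\,|\sin(\pi j/(2H+1))|}\le\frac1{2|j|}.
\]
Substituting $s=\langle w,x\rangle+\theta$ turns each exponential into a phase times a constant of absolute value one. The norm is thus at most $2+\ln H=O(n\log n)$, which is at most $n^2/2$ for large $n$.

On the cube the complement of a halfspace is a halfspace. A boolean function of $\ell$ halfspaces is therefore a sum of at most $2^\ell$ products of $\ell$ halfspaces, and has norm at most $2^\ell(n^2/2)^\ell=n^{2\ell}$.

(c) Let $f_0<f_1<\dots<f_r$ be the values of $f$ on the cube, and let $B=\max_x|f(x)|$. Since $\psi$ is monotone, the indicator $h_j$ of $\{f\ge f_j\}$ is a halfspace. From $f=f_0+\sum_{j\ge1}(f_j-f_{j-1})h_j$ we get $\|f\|\le B+2B\cdot n^2/2\le2n^2B$.
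\end{proof}

\section{Two Rates with Matching Moments}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Take the $k+1$ nodes $\rho_0=k$ and $\rho_j=k^2j^2$ for $1\le j\le k$. By Lagrange interpolation, every polynomial $g$ of degree at most $k$ satisfies
\begin{equation}\label{eq:lagrange}
g(0)=\sum_{j=0}^kb_j\,g(\rho_j),\qquad b_j=\prod_{i\ne j}\frac{\rho_i}{\rho_i-\rho_j}.
\end{equation}
Since $\rho_0$ is the smallest node, $b_0>0$. For $j\ge1$,
\[
|b_j|=\frac1{kj^2-1}\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{i^2}{|i^2-j^2|}=\frac1{kj^2-1}\cdot\frac{2\,(k!)^2}{(k-j)!\,(k+j)!}\le\frac2{kj^2-1}\le\frac4{kj^2}.
\]
Hence $\eta:=\sum_{j:b_j<0}|b_j|\le\frac4k\cdot\frac{\pi^2}6\le\frac7k$. Taking $g=1$ in~\eqref{eq:lagrange} shows that the positive $b_j$ sum to $1+\eta$. Writing $\delta_\rho$ for the point mass at $\rho$, define the probability distributions
\[
\mu_0=\frac1{1+\eta}\sum_{j:b_j>0}b_j\,\delta_{\rho_j},\qquad\mu_1=\frac1{1+\eta}\Big(\delta_0+\sum_{j:b_j<0}|b_j|\,\delta_{\rho_j}\Big).
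\]
All nodes lie between $k$ and $k^4$, and $\mu_1(0)=1/(1+\eta)\ge1-7/k$. This is (a). Part (b) is~\eqref{eq:lagrange} for $g(\rho)=\rho^j$, with the negative terms moved to the left side. The $b_j$ are rational and can be computed in time $\mathrm{poly}(k)$.
\end{proof}

\end{document}
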